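\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\HH}{\mathscr H}
\DeclareMathOperator{\tr}{tr}
\title{Convexity and Monotonicity of Steklov Eigenvalues\\
under Translation of a Hole of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For $d\ge2$, remove a smooth hole of arbitrary shape from a ball in
$\RR^d$. We prove that the reciprocal of the first positive Steklov
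eigenvalue is a strictly convex function of the position of the hole.
This is the first case of a Weyl-type inequality for all eigenvalues
below the first positive eigenvalue of the ball. It extends the
monotonicity theorem of Diao and Zhang from spherical holes to all
centrally symmetric holes. For a spherical hole it shows that each of the
first $d$ positive eigenvalues decreases strictly with the displacement.
For an arbitrary outer domain and every $k$, we prove that the sum of the
reciprocals of the first $k$ positive eigenvalues is subharmonic in the
position of the hole; on spherical shells these sums increase strictly.
The same results hold with a Neumann condition on the hole. Individual
higher eigenvalues of a shell can increase, and the threshold below which
we obtain monotonicity is sharp in the class of problems considered.
\end{abstract}
\noindent\textbf{Keywords.} Steklov eigenvalues; placement of an obstacle;
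eccentric spherical shells; convexity; subharmonicity; multipole expansion.\\
\textbf{2020 Mathematics Subject Classification.} Primary 35P15;
Secondary 35J25, 49Q10, 31B05.

\section{Introduction}\label{sec:intro}
Steklov eigenvalues compare the Dirichlet energy of a harmonic function
with the size of its boundary values; see \cite{GP,CGGS} for surveys.
A basic question in their shape optimization is where to put a given hole
inside a given domain. We study the eigenvalues as functions of the
position of the hole, without assuming that the hole is round.

Let $d\ge2$. A \emph{hole} is the closure $K$ of a nonempty bounded open
set with $C^\infty$ boundary such that $\RR^d\setminus K$ is connected.
It may have several components. Given a bounded connected open set $D$
with $C^\infty$ boundary, put
\[
 \cU=\{h\in\RR^d:K+h\subset D\},\qquad
 \Omega_h=D\setminus(K+h)\quad(h\in\cU).
\]
For a fixed constant $\rho\ge0$ we consider
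\begin{equation}\label{eq:problem}
 \begin{cases}
 \Delta u=0&\text{in }\Omega_h,\\
 \partial_\nu u=\sigma u&\text{on }\partial D,\\
 \partial_\nu u=\sigma\rho u&\text{on }\partial(K+h),
 \end{cases}
\end{equation}
where $\nu$ points out of $\Omega_h$. The Steklov problem is the case
$\rho=1$, and the Steklov--Neumann problem is the case $\rho=0$. We list
the eigenvalues with multiplicity as
$0=\sigma_0(h)<\sigma_1(h)\le\sigma_2(h)\le\cdots$. The unit ball is
denoted by $B$ and its boundary by $S$. When $D=B$, the set $\cU$ is convex.

The closest earlier work concerns the shell $D=B$, $K=\overline{B_\delta(0)}$.
For $\rho=1$, Ftouhi \cite{Ftouhi} showed that $h=0$ is the only maximum
point of $\sigma_1$. Diao and Zhang \cite{DZ} proved that $\sigma_1$
decreases strictly with $|h|$ in every dimension, which settled a planar
conjecture of Nigam \cite[Conjecture~6.1]{Nigam}. They also proved that
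$\sigma_1$ is simple for $h\ne0$. Their Perron--Frobenius argument uses the
positivity of explicit matrices attached to two spheres, and it controls
the top eigenvalue of each matrix. For $\rho=0$, the maximality of the
concentric shell is due to Basak, Paoli, Sannipoli and Verma \cite{BPSV},
and monotonicity in the plane was conjectured from numerical experiments
by Basak and Verma \cite{BV}. For the related Steklov--Dirichlet problem,
see \cite{HLS} for annuli and \cite{HLL} for numerical optimization with
other shapes.

Our main result holds for every hole and every $\rho\ge0$.

\begin{theorem}\label{thm:main}
Let $D=B$. Let $h_0\ne h_1$ belong to $\cU$, let $0<t<1$, and put
$h_t=(1-t)h_0+th_1$.
\begin{enumerate}
\item[(i)] If $i,j\ge1$, $\sigma_i(h_0)<1$ and $\sigma_j(h_1)<1$, then
\begin{equation}\label{eq:weyl}
 \frac1{\sigma_{i+j-1}(h_t)}
 <\frac{1-t}{\sigma_i(h_0)}+\frac{t}{\sigma_j(h_1)}.
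\end{equation}
The two hypotheses always hold for $i,j\le d$. In particular,
$1/\sigma_1$ is strictly convex on $\cU$.
\item[(ii)] If $k\ge1$ and $\sigma_k(h_t)\le\sigma_1(h_0)$, then
$\sigma_k(h_1)<\sigma_k(h_t)$.
\item[(iii)] If $K=-K$, then $\sigma_1$ decreases strictly along every ray
from the origin in $\cU$. If moreover $\sigma_1(0)$ has $k$ linearly
independent odd eigenfunctions, the same is true of
$\sigma_1,\dots,\sigma_k$.
\end{enumerate}
\end{theorem}

Thus $\sigma_1$ has at most one local maximum, whatever the shape of the
hole. Our second result covers the whole spectrum and places no
restriction on the outer domain.

\begin{theorem}\label{thm:sub}
For every $D$, $K$, $\rho\ge0$ and $k\ge1$, the function
\[
 \Sigma_k(h)=\frac1{\sigma_1(h)}+\dots+\frac1{\sigma_k(h)}
\]
is subharmonic on $\cU$ and has no local maximum.
\end{theorem}

For shells the two theorems give the following.

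\begin{corollary}\label{cor:shell}
Let $D=B$ and $K=\overline{B_\delta(0)}$ with $0<\delta<1$. Regard the
eigenvalues as functions of $\varepsilon=|h|\in[0,1-\delta)$.
\begin{enumerate}
\item[(i)] If $0\le\rho\le1$, each of $\sigma_1,\dots,\sigma_d$ is strictly
decreasing.
\item[(ii)] For every $\rho\ge0$ and every $k\ge1$, $\Sigma_k$ is strictly
increasing.
\end{enumerate}
\end{corollary}

The case $\rho=1$, $k=1$ is the monotonicity theorem of \cite{DZ}. The case
$\rho=0$, $d=2$ of (i) proves the Steklov--Neumann monotonicity conjectured
in \cite{BV}. One might expect every eigenvalue to decrease, but this is
false.

\begin{theorem}\label{thm:sharp}
Let $D=B$, and let $e$ be a unit vector.
\begin{enumerate}
\item[(a)] Let $\rho=1$. In every dimension there are a spherical hole and
an index $k$ such that $\sigma_k(\varepsilon e)$ increases strictly for
small $\varepsilon\ge0$. For $d=2$ one can take $\delta=1/4$ and $k=7$.
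\item[(b)] For every $d\ge2$ and $\eta>0$, there are a spherical hole, a
density $\rho$, and $0<\varepsilon_1<\varepsilon_2$ such that
\begin{equation}\label{eq:sharp}
 \sigma_{d+1}(\varepsilon_1e)<\sigma_{d+1}(\varepsilon_2e)<\sigma_1(0)+\eta.
\end{equation}
For $d=2$, \eqref{eq:sharp} also occurs with $\rho=1$ for a centrally
symmetric star-shaped hole.
\end{enumerate}
\end{theorem}

By (b), the threshold $\sigma_1(h_0)$ in Theorem~\ref{thm:main}(ii) cannot
be raised by any fixed amount.

To prove Theorem~\ref{thm:main}, we count eigenvalues by means of a
quadratic form on densities on $\partial K$, as in the Birman--Schwinger
principle. The position enters this form only through a weighted sum of
squared multipole moments, whose weights are the outer Robin multipliers of
\cite{DZ}. The main step is that this sum is jointly convex in $h$ and
$1/\lambda$, where $\lambda$ is the spectral parameter. It is an analogue,
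for signed densities, of the convexity of the Robin function of a convex
domain \cite{CF,CT}. Theorem~\ref{thm:sub} is a spectral version of
Earnshaw's theorem in electrostatics \cite{Earnshaw}. Its proof transplants
trial functions, in the manner of P\'olya and Schiffer \cite{PS}, after the
splitting into regular and singular parts that is also used in \cite{DZ}.

Section~\ref{sec:prelim} collects preliminary facts.
Sections~\ref{sec:reduction}--\ref{sec:comparison} prove
Theorem~\ref{thm:main}, and Section~\ref{sec:sums} proves
Theorem~\ref{thm:sub}. Shells and the examples are treated in
Section~\ref{sec:shell}.

\section{Preliminaries}\label{sec:prelim}
All functions are real, and $c=d-2\ge0$. We write $a[u]=a(u,u)$ for a
symmetric bilinear form $a$, and we omit the measure from volume and
surface integrals.

\subsection{Variational facts}
The set $\Omega_h$ is connected. Let $\mu_h$ be surface measure on
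$\partial D$ plus $\rho$ times surface measure on $\partial(K+h)$, and put
\[
 Q_{h,\lambda}[u]=\int_{\Omega_h}|\nabla u|^2-\lambda\int u^2\,d\mu_h .
\]
By the min--max principle, $\sigma_k(h)<\lambda$ if and only if
$Q_{h,\lambda}$ is negative definite on a subspace of $H^1(\Omega_h)$ of
dimension $k+1$. Eigenfunctions are smooth up to the boundary.

Locally in $h$, the problem can be pulled back to a fixed domain by maps
that are translations near the hole and the identity near $\partial D$.
Hence each $\sigma_k$ is continuous, and a simple eigenvalue and its
normalized eigenfunction depend smoothly on $h$ \cite[Ch.~VII]{Kato}.

\begin{lemma}\label{lem:below}
If $D=B$, then $\sigma_d(h)<1$ for all $h\in\cU$.
\end{lemma}
\begin{proof}
For $u=\xi\cdot x+\xi_0$ we have
$Q_{h,\lambda}[u]\le|\Omega_h||\xi|^2-\lambda(|B||\xi|^2+|S|\xi_0^2)$.
This is negative definite on the affine functions when
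$|\Omega_h|/|B|<\lambda<1$.
\end{proof}

\subsection{Translation of spherical harmonics}
Let $\HH_n$ be the space of homogeneous harmonic polynomials of degree $n$,
with the inner product $(\cdot,\cdot)$ and norm $|\cdot|$ of $L^2(S)$. For
$n\ge1$ we also use
\[
 \langle Y,Z\rangle=\frac{(Y,Z)}{2n+c},\qquad
 \|Y\|^2=\langle Y,Y\rangle\qquad(Y,Z\in\HH_n).
\]
Fix a unit vector $e$. Define $T:\HH_n\to\HH_{n+1}$, for $n\ge0$, by
\[
 (TY,Z)=(Y,\partial_eZ)\qquad(Z\in\HH_{n+1}).
\]
Then $T1=d\,x_e$, where $x_e=x\cdot e$. For $n\ge2$, the adjoint of $T$ with
respect to $\langle\cdot,\cdot\rangle$ acts on $\HH_n$ by
\[
 T^*Y=\frac{2n-2+c}{2n+c}\,\partial_eY .
\]

\begin{lemma}\label{lem:comm}
Let $Y\in\HH_n$. If $n=1$, then $\|TY\|^2\ge|Y|^2$. If $n\ge2$, then
\begin{equation}\label{eq:comm}
 \|TY\|^2-\|T^*Y\|^2=|Y|^2 .
\end{equation}
If $n=2$, then also
\begin{equation}\label{eq:two}
 \|T^*Y\|^2\le\frac{2(d-1)}{3d}\,\|TY\|^2 .
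\end{equation}
\end{lemma}
\begin{proof}
For $n\ge1$, the polynomial
\[
 Y^+=x_eY-\frac{|x|^2\partial_eY}{2n+c}
\]
belongs to $\HH_{n+1}$. Apply the same decomposition to $Z\in\HH_{n+1}$.
Since different degrees are orthogonal, it gives
$(Y,\partial_eZ)=(2n+2+c)(Y,x_eZ)$. Hence $TY=(2n+2+c)Y^+$ and
$\|TY\|^2=(Y,\partial_eY^+)$. Now
\[
 \partial_eY^+=Y+\frac{2n-2+c}{2n+c}\,x_e\partial_eY
 -\frac{|x|^2\partial_e^2Y}{2n+c},
 \qquad (Y,x_e\partial_eY)=\frac{|\partial_eY|^2}{2n+c},
\]
and $(Y,\partial_e^2Y)=0$. Therefore
\[
 \|TY\|^2=|Y|^2+\frac{2n-2+c}{(2n+c)^2}\,|\partial_eY|^2 .
\]
The last term is nonnegative, and it equals $\|T^*Y\|^2$ for $n\ge2$.

For $n=2$, write $Y=x\cdot Mx$ with $M$ symmetric and traceless. Then
\[
 |Y|^2=\frac{2|S|\tr M^2}{d(d+2)},\qquad
 \|T^*Y\|^2=\frac{4|S|\,|Me|^2}{(d+2)^2},\qquad
 |Me|^2\le\frac{d-1}{d}\tr M^2 .
\]
Thus $\|T^*Y\|^2\le\frac{2(d-1)}{d+2}|Y|^2$, which gives \eqref{eq:two} by
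\eqref{eq:comm}.
\end{proof}

\section{Reduction to the boundary of the hole}\label{sec:reduction}
In Sections~\ref{sec:reduction}--\ref{sec:comparison} we assume $D=B$ and
$0<\lambda<1$, and we write $\tau=1/\lambda$.

\subsection{A quadratic form that counts eigenvalues}
For $u\in H^1(B)$ and $f\in H^1(K)$, put
\[
 a_\lambda[u]=\int_B|\nabla u|^2-\lambda\int_Su^2,\qquad
 b_\lambda[f]=\int_K|\nabla f|^2+\lambda\rho\int_{\partial K}f^2 .
\]
With $u^h=u(\cdot+h)|_K$, we have
$Q_{h,\lambda}[u]=a_\lambda[u]-b_\lambda[u^h]$. The form $a_\lambda$ is
negative on nonzero constants. It is coercive on their
$a_\lambda$-orthogonal complement $\{\int_Su=0\}$, because the first positive
Steklov eigenvalue of $B$ is $1$.

Let $X=C^\infty(\partial K)$ if $\rho>0$. If $\rho=0$, let $X$ consist of
the smooth functions with integral zero over the boundary of each component
of $K$. For $\phi\in X$ there are $u_\phi\in H^1(B)$ and $f_\phi\in H^1(K)$
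such that
\[
 a_\lambda(u_\phi,u)=\int_{\partial K}\phi\,u^h,\qquad
 b_\lambda(f_\phi,f)=\int_{\partial K}\phi f
\]
for all $u$ and $f$. They are unique, except that a locally constant
function can be added to $f_\phi$ when $\rho=0$. Define quadratic forms on
$X$ by
\begin{align}
 \cI_\lambda[\phi]&=\int_{\partial K}\phi f_\phi
 =\max_{f\in H^1(K)}\Bigl\{2\int_{\partial K}\phi f-b_\lambda[f]\Bigr\},
 \label{eq:I}\\
 \cA_{h,\lambda}[\phi]&=\cI_\lambda[\phi]-\int_{\partial K}\phi\,u_\phi^h .
 \label{eq:A}
\end{align}
For all $u\in H^1(B)$ and $\phi\in X$ we have
\begin{equation}\label{eq:squares}
 a_\lambda[u-u_\phi]+\cA_{h,\lambda}[\phi]
 =Q_{h,\lambda}[u]+b_\lambda[u^h-f_\phi],
\end{equation}
since both sides equal
$a_\lambda[u]-2\int_{\partial K}\phi u^h+\cI_\lambda[\phi]$.

A function $u$ that is smooth on $\overline{\Omega_h}$ will be extended
harmonically into $K+h$. With $\mathbf n$ the outward normal of $K$, we
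associate to it the density
\begin{equation}\label{eq:density}
 \phi(u)=\partial_{\mathbf n}u^h+\lambda\rho\,u^h\in X .
\end{equation}
By Green's formula, we may take $f_{\phi(u)}=u^h$.

\begin{lemma}\label{lem:count}
Let $k\ge1$.
\begin{enumerate}
\item[(a)] If $\cA_{h,\lambda}$ is negative definite on a $k$-dimensional
subspace of $X$, then $\sigma_k(h)<\lambda$.
\item[(b)] If $\sigma_k(h)\le\lambda$, then $\cA_{h,\lambda}\le0$ on some
$k$-dimensional subspace of $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $\phi$ in the subspace and $C\in\RR$, \eqref{eq:squares} gives
\[
 Q_{h,\lambda}[u_\phi+C]\le-\lambda|S|C^2+\cA_{h,\lambda}[\phi].
\]
The right side is negative unless $(\phi,C)=0$. So the functions
$(u_\phi+C)|_{\Omega_h}$ form a space of dimension $k+1$ on which
$Q_{h,\lambda}$ is negative definite.

(b) Let $E$ be the span of the first $k+1$ eigenfunctions, including the
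constant one. For $u\in E$, \eqref{eq:squares} gives
\[
 a_\lambda[u-u_{\phi(u)}]+\cA_{h,\lambda}[\phi(u)]=Q_{h,\lambda}[u]\le0 .
\]
The condition $\int_S(u-u_{\phi(u)})=0$ defines a subspace $E'$ of dimension
at least $k$. On $E'$ the first term is nonnegative, so
$\cA_{h,\lambda}[\phi(u)]\le0$. If $u\in E'$ and $\phi(u)=0$, then
$\int_Su=0$ and $a_\lambda[u]\le0$, whence $u=0$. Thus $\phi(E')$ has
dimension at least $k$.
\end{proof}

\subsection{Multipole expansion}
For $\phi\in X$, define the moments $\phi_n=\phi_n(h)\in\HH_n$ by
\begin{equation}\label{eq:moments}
 (\phi_n,Y)=\int_{\partial K}\phi(y)\,Y(y+h)\,dS_y\qquad(Y\in\HH_n).
\end{equation}
The moment $\phi_0$ does not depend on $h$, and differentiation of
\eqref{eq:moments} gives
\begin{equation}\label{eq:flow}
 \frac{d}{ds}\phi_n(h+se)=T\phi_{n-1}(h+se)\qquad(n\ge1).
\end{equation}
Since $K+h$ is a compact subset of $B$, the moments decay exponentially in
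$n$, locally uniformly in $h$. The norm of $T$ on $\HH_n$ is $O(n)$. These
facts justify the termwise differentiations and rearrangements below. Set
\begin{equation}\label{eq:R}
 \alpha_n=\frac{n+c+\lambda}{n-\lambda},\qquad
 \cR(h,\tau)=\sum_{n\ge1}\alpha_n\|\phi_n(h)\|^2 .
\end{equation}

\begin{lemma}\label{lem:multipole}
There is a number $C(\phi)$, independent of $h$ and $\lambda$, such that
\begin{equation}\label{eq:Aformula}
 \cA_{h,\lambda}[\phi]=\cI_\lambda[\phi]+\tau|\phi_0|^2-C(\phi)-\cR(h,\tau).
\end{equation}
If $\phi\ne0$, then for each $h\in\cU$ some moment $\phi_n(h)$, $n\ge0$, is
nonzero.
\end{lemma}
\begin{proof}
Let $g(r)=r^{-c}/c$ for $d\ge3$ and $g(r)=-\log r$ for $d=2$. Consider the
single-layer potential
\[
 V(x)=\frac1{|S|}\int_{\partial K}g(|x-y-h|)\,\phi(y)\,dS_y .
\]
The expansion of the fundamental solution in zonal harmonics gives
\[
 V(r\omega)=g(r)\phi_0+\sum_{n\ge1}\frac{\phi_n(\omega)}{(2n+c)\,r^{n+c}}
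 \qquad\Bigl(\omega\in S,\ r>\max_{x\in K+h}|x|\Bigr).
\]
The function $u_\phi-V$ is harmonic in $B$, and
$\partial_ru_\phi=\lambda u_\phi$ on $S$. Comparing degrees, we find
\[
 u_\phi=V-(\tau+g(1))\phi_0+\sum_{n\ge1}\frac{\alpha_n}{2n+c}\,\phi_n .
\]
Insert this in \eqref{eq:A} and use \eqref{eq:moments}. The term
$\int_{\partial K}\phi V^h$ is independent of $h$ and $\lambda$, so
\eqref{eq:Aformula} follows.

If all moments vanish, then $V=0$ outside $B$, and hence on the connected
set $\RR^d\setminus(K+h)$. By continuity and the maximum principle, $V=0$ in
$K+h$ as well. The jump relation for the normal derivative gives $\phi=0$.
\end{proof}

\section{Convexity of the multipole energy}\label{sec:convex}
The individual terms of $\cR$ are in general not convex in $h$. We complete
squares across neighboring degrees and then apply Lemma~\ref{lem:comm}.

\begin{proposition}\label{prop:convex}
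Let $0\ne\phi\in X$, $h\in\cU$, $\tau>1$, $|e|=1$ and $\kappa\in\RR$. Then
\[
 \cR'':=\frac{d^2}{ds^2}\Big|_{s=0}\cR(h+se,\tau+\kappa s)>0 .
\]
\end{proposition}
\begin{proof}
Write $\alpha_n=\beta_n+\gamma_n$, where
\[
 \beta_n=1+\frac cn,\qquad
 \gamma_n=\frac{2n+c}{n(n\tau-1)}=\Bigl(2+\frac cn\Bigr)\frac{\lambda}{n-\lambda}.
\]
With $\theta_n=n/(n\tau-1)$, we have
$\partial_\tau\gamma_n=-\theta_n\gamma_n$ and
$\partial_\tau^2\gamma_n=2\theta_n^2\gamma_n$. For $n\ge1$, define elements
of $\HH_n$ by
\[
 p_n=T\phi_{n-1},\qquad q_n=T^*\phi_{n+1},\qquad
 y_n=p_n-\kappa\theta_n\phi_n .
\]
By \eqref{eq:flow}, the first two $s$-derivatives of $\phi_n$ are $p_n$ and
$Tp_{n-1}$, where $p_0=0$. Since
$\langle Tp_n,\phi_{n+1}\rangle=\langle p_n,q_n\rangle$, we obtain
\begin{equation}\label{eq:second}
 \tfrac12\cR''=\sum_{n\ge1}\Bigl(\beta_n\|p_n\|^2+\gamma_n\|y_n\|^2
 +\alpha_{n+1}\langle p_n,q_n\rangle\Bigr).
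\end{equation}
If $\phi_j=0$ for all $j\ge1$, then $\phi_0\ne0$ by
Lemma~\ref{lem:multipole}, and $\cR''=2\alpha_1\|T\phi_0\|^2>0$. From now
on, assume that $\phi_j\ne0$ for some $j\ge1$.

\medskip\noindent\emph{Completion of squares.}
Since $\beta_1=d-1$, the term $n=1$ of \eqref{eq:second} is at least
\begin{equation}\label{eq:first}
 -\frac{\alpha_2^2}{4(d-1)}\|q_1\|^2 .
\end{equation}
For $n\ge2$ we split $\alpha_{n+1}=\beta_{n+1}+\gamma_{n+1}$. The terms
containing $\beta$ satisfy
\begin{equation}\label{eq:beta}
 \beta_n\|p_n\|^2+\beta_{n+1}\langle p_n,q_n\rangle
 \ge\frac{\beta_n}{2}\|p_n\|^2-\frac{\beta_{n+1}^2}{2\beta_n}\|q_n\|^2 .
\end{equation}
For the terms containing $\gamma$, put
\[
 r_2=0,\qquad
 r_n=\frac{\theta_{n-1}}{\theta_n}=1+\frac{\lambda}{n(n-1-\lambda)}
 \quad(n\ge3).
\]
For $n\ge2$,
\[
 \langle p_n,q_n\rangle
 =\langle y_n,q_n\rangle+\kappa\theta_n\langle p_{n+1},\phi_{n+1}\rangle
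 =\langle y_n,q_n\rangle+r_{n+1}\langle p_{n+1},p_{n+1}-y_{n+1}\rangle .
\]
Let $z_n=(\gamma_{n+1}/\gamma_n)q_n$. Shifting the index in the last term
gives
\[
 \sum_{n\ge2}\bigl(\gamma_n\|y_n\|^2+\gamma_{n+1}\langle p_n,q_n\rangle\bigr)
 =\sum_{n\ge2}\gamma_n\bigl(\|y_n\|^2+\langle y_n,z_n\rangle
 +r_n\langle p_n,p_n-y_n\rangle\bigr).
\]
The bracket on the right equals
\begin{equation}\label{eq:gamma}
 \tfrac12\|y_n+z_n\|^2+\tfrac12\|y_n-r_np_n\|^2
 +\tfrac12(2r_n-r_n^2)\|p_n\|^2-\tfrac12\|z_n\|^2 .
\end{equation}
Discard its first two terms, and collect \eqref{eq:first}--\eqref{eq:gamma}
according to the moment involved. With
$w_n=\beta_n+(2r_n-r_n^2)\gamma_n$, the result is
$\cR''\ge\sum_{j\ge1}E_j$, where
\begin{align*}
 E_1&=\beta_2\|T\phi_1\|^2,\\
 E_2&=w_3\|T\phi_2\|^2-\frac{\alpha_2^2}{2(d-1)}\|T^*\phi_2\|^2,\\
 E_j&=w_{j+1}\|T\phi_j\|^2
 -\Bigl(\frac{\beta_j^2}{\beta_{j-1}}+\frac{\gamma_j^2}{\gamma_{j-1}}\Bigr)
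 \|T^*\phi_j\|^2\qquad(j\ge3).
\end{align*}
It remains to show that $E_j>0$ whenever $\phi_j\ne0$. For $j=1$ this
follows from Lemma~\ref{lem:comm}.

\medskip\noindent\emph{Degrees $j\ge3$.}
The sequences $1+c/n$ and $2+c/n$ are log-convex, and
$0<r_{j+1}-1<(j-\lambda)^{-1}$. Hence
\[
 \frac{\beta_j^2}{\beta_{j-1}}\le\beta_{j+1},\qquad
 \frac{\gamma_j^2}{\gamma_{j-1}}
 \le\Bigl(1-\frac1{(j-\lambda)^2}\Bigr)\gamma_{j+1}
 \le(2r_{j+1}-r_{j+1}^2)\gamma_{j+1}.
\]
By \eqref{eq:comm}, $E_j\ge w_{j+1}|\phi_j|^2\ge|\phi_j|^2$.

\medskip\noindent\emph{Degree $j=2$.}
Since $0<r_3-1\le1/3$, we have $w_3\ge\frac89\alpha_3$. By \eqref{eq:two},
\[
 E_2\ge\Bigl(\frac89\alpha_3-\frac{\alpha_2^2}{3d}\Bigr)\|T\phi_2\|^2 .
\]
The coefficient is positive, because
\[
 \frac{\alpha_2^2}{\alpha_3}
 =\frac{(d+\lambda)^2}{d+1+\lambda}\cdot\frac{3-\lambda}{(2-\lambda)^2}
 \le\frac{2(d+1)^2}{d+2}<\frac{8d}{3};
\]
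the last inequality is equivalent to $(d+1)^2>4$. Finally,
$\|T\phi_2\|^2\ge|\phi_2|^2$ by \eqref{eq:comm}.
\end{proof}

\section{Spectral comparison}\label{sec:comparison}
We now combine the convexity of $\cR$ with Lemma~\ref{lem:count}.

\begin{proposition}\label{prop:compare}
Let $h_0,h_1,t,h_t$ be as in Theorem~\ref{thm:main}, let
$\lambda_0,\lambda_1\in(0,1)$, and define $\lambda_t$ by
$1/\lambda_t=(1-t)/\lambda_0+t/\lambda_1$. Then
\begin{equation}\label{eq:concave}
 \cA_{h_t,\lambda_t}[\phi]
 >(1-t)\cA_{h_0,\lambda_0}[\phi]+t\cA_{h_1,\lambda_1}[\phi]
 \qquad(0\ne\phi\in X).
\end{equation}
If $i,j\ge1$, $\lambda_0\le\sigma_i(h_0)$ and $\lambda_1\le\sigma_j(h_1)$,
then $\lambda_t<\sigma_{i+j-1}(h_t)$.
\end{proposition}
\begin{proof}
The function $(x,\tau)\mapsto x^2/\tau$ is convex for $\tau>0$. So the
expression maximized in \eqref{eq:I} is jointly concave in $(f,\tau)$, and
its maximum $\cI_{1/\tau}[\phi]$ is concave in $\tau$. Thus
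\eqref{eq:concave} follows from \eqref{eq:Aformula} and
Proposition~\ref{prop:convex}.

Suppose that $\sigma_{i+j-1}(h_t)\le\lambda_t$. By
Lemma~\ref{lem:count}(b), $\cA_{h_t,\lambda_t}\le0$ on a space $Z$ of
dimension $i+j-1$. By Lemma~\ref{lem:count}(a), the restriction of
$\cA_{h_0,\lambda_0}$ to $Z$ has at most $i-1$ negative squares. It is
therefore nonnegative on a subspace of $Z$ of codimension at most $i-1$.
Likewise, $\cA_{h_1,\lambda_1}$ is nonnegative on a subspace of codimension
at most $j-1$. These subspaces have a nonzero common element $\phi$. Then
\eqref{eq:concave} gives $\cA_{h_t,\lambda_t}[\phi]>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Take $\lambda_0=\sigma_i(h_0)$ and $\lambda_1=\sigma_j(h_1)$ in
Proposition~\ref{prop:compare}, and recall Lemma~\ref{lem:below}.

(ii) Put $\lambda=\sigma_k(h_t)\le\sigma_1(h_0)<1$. If
$\sigma_k(h_1)\ge\lambda$, the proposition with $i=1$, $j=k$ and
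$\lambda_0=\lambda_1=\lambda$ gives $\lambda<\sigma_k(h_t)$, which is absurd.

(iii) Let $0\ne h\in\cU$ and $\lambda=\sigma_1(0)$. Since
$\sigma_1(-h)=\sigma_1(h)$, part (i) gives $\sigma_1(h)<\lambda$.

Next, let $u\ne0$ be an odd eigenfunction for $\sigma_1(0)$, and let
$\phi=\phi(u)$ be its density \eqref{eq:density} at position $0$. For all
$v\in H^1(B)$,
\[
 a_\lambda(u,v)=Q_{0,\lambda}(u,v)+b_\lambda(u,v)=\int_{\partial K}\phi v .
\]
So $u=u_\phi$. In particular, $u\mapsto\phi(u)$ is injective on the
eigenspace, and $\cA_{0,\lambda}[\phi]=0$ by \eqref{eq:squares}. The density
$\phi$ is odd, so the reflection $x\mapsto-x$ gives
$\cA_{-h,\lambda}[\phi]=\cA_{h,\lambda}[\phi]$. Applying \eqref{eq:concave}
to the segment $[-h,h]$, we obtain $\cA_{h,\lambda}[\phi]<0$. If there are
$k$ independent odd eigenfunctions, Lemma~\ref{lem:count}(a) therefore gives
$\sigma_k(h)<\lambda$.

Thus each eigenvalue under consideration is smaller than $\sigma_1(0)$ at
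every $h\ne0$, and equal to it at $h=0$. Part (ii) with $h_0=0$ completes
the proof.
\end{proof}

\section{Sums of reciprocal eigenvalues}\label{sec:sums}
In this section $D$ is arbitrary. On the functions $f\in L^2(\mu_h)$ with
mean zero, the Neumann-to-Dirichlet operator is compact and has eigenvalues
$1/\sigma_j(h)$, $j\ge1$. Its quadratic form is
\[
 \mathcal N_h[f]=\max_{v\in H^1(\Omega_h)}
 \Bigl\{2\int fv\,d\mu_h-\int_{\Omega_h}|\nabla v|^2\Bigr\}.
\]
By Ky Fan's principle, $\Sigma_k(h)\ge\sum_{j=1}^k\mathcal N_h[f_j]$ for any
orthonormal functions $f_1,\dots,f_k$ with mean zero.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Fix $h\in\cU$. After translating $K$, we may assume $h=0$. Let $u$ be an
eigenfunction with eigenvalue $\sigma>0$, normalized in $L^2(\mu_0)$.
Green's representation formula gives
\[
 u/\sigma=F+G,
\]
where $F$ is the contribution of $\partial D$ and $G$ that of $\partial K$.
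Here $F$ is harmonic in $D$, $G$ is harmonic in $\RR^d\setminus K$, and
$\nabla^mG=O(|x|^{2-d-m})$ at infinity for $m\ge1$. Each of the two functions
is smooth across the boundary of the other, so both are smooth up to their
own boundaries.

For small $z\in\RR^d$, put $G_z=G(\cdot-z)$. Define $f_z=u$ on $\partial D$
and $f_z=u(\cdot-z)$ on $\partial(K+z)$. Then
\[
 \ell(z):=2\int f_z\,(F+G_z)\,d\mu_z-\int_{\Omega_z}|\nabla(F+G_z)|^2
 \le\mathcal N_z[f_z],\qquad \ell(0)=\frac1\sigma .
\]
We compute the Laplacian of $\ell$. Up to a constant, the linear term is
\[
 2\int_{\partial D}u(x)G(x-z)\,dS_x+2\rho\int_{\partial K}u(x)F(x+z)\,dS_x,
\]
which is harmonic in $z$. So is the mixed term
\[
 \int_{\Omega_z}\nabla F\cdot\nabla G_z
 =\int_{\partial D}G(x-z)\,\partial_\nu F(x)\,dS_x
 +\int_{\partial K}G(x)\,\nu(x)\cdot\nabla F(x+z)\,dS_x .
\]
The two remaining terms are
\begin{align*}
 \int_{\Omega_z}|\nabla F|^2
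 &=\int_D|\nabla F|^2-\int_K|\nabla F(x+z)|^2\,dx,\\
 \int_{\Omega_z}|\nabla G_z|^2
 &=\int_{\Omega_0}|\nabla G|^2
 -\int_{\RR^d\setminus D}\bigl(|\nabla G(x-z)|^2-|\nabla G(x)|^2\bigr)\,dx .
\end{align*}
The last identity holds also for $d=2$. Indeed, its last integrand is
$O(|x|^{1-2d})$, and the integrals of $|\nabla G_z|^2$ over
$B_R\setminus(K+z)$ and of $|\nabla G|^2$ over $B_R\setminus K$ differ by
$O(R^{1-d})$. Since $\Delta|\nabla v|^2=2|\nabla^2v|^2$ for harmonic $v$,
\begin{equation}\label{eq:laplacian}
 \Delta\ell(0)=2\int_K|\nabla^2F|^2+2\int_{\RR^d\setminus D}|\nabla^2G|^2 .
\end{equation}
If this vanished, then by analyticity $F$ would be affine and $G$ constant.
So $u$ would be a nonconstant affine function. This is impossible, because
we would then have
\[
 0\le\sigma\rho\int_{\partial K}u^2=\int_{\partial K}u\,\partial_\nu u
 =-\int_K|\nabla u|^2<0 .
\]
Thus $\Delta\ell(0)>0$.

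Apply this construction to orthonormal eigenfunctions for
$\sigma_1(0),\dots,\sigma_k(0)$. The transported data $f_z$ remain
orthonormal and of mean zero. Hence the sum of the $k$ functions $\ell$ is a
smooth minorant of $\Sigma_k$ near $0$, equal to it at $0$, with positive
Laplacian there. The mean of $\Sigma_k$ over each sufficiently small sphere
about $0$ therefore exceeds $\Sigma_k(0)$. Since $\Sigma_k$ is continuous
and the position was arbitrary, both assertions follow.
\end{proof}

\section{Spherical shells and concentric perturbations}\label{sec:shell}
Let $D=B$ and $K=\overline{B_\delta(0)}$.

\subsection{The concentric shell}
At $h=0$ the variables separate. For $n\ge1$, the outer condition with
eigenvalue $s$ determines the radial factor
\[
 g_n(r)=(n+c+s)r^n+(n-s)r^{-n-c}
\]
up to a multiple. It satisfies
$g_n'(\delta)+s\rho g_n(\delta)=\delta^{-n-c-1}P_n(s)$, where
\begin{equation}\label{eq:P}
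 P_n(s)=\delta^{2n+c}(n+c+s)(n+s\rho\delta)-(n-s)(n+c-s\rho\delta).
\end{equation}
So the eigenvalues of degree $n$ are the roots of $P_n$. A nonconstant
radial harmonic function has $u'=Cr^{1-d}$. It gives an eigenvalue only for
$\rho>0$, namely
\begin{equation}\label{eq:radial}
 \Lambda=\frac{1+\rho^{-1}\delta^{1-d}}{L},\qquad L=\int_\delta^1r^{1-d}\,dr .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:shell}]
(i) Since $L<\delta^{1-d}$, we have $\Lambda>1$ for $0<\rho\le1$. By
Lemma~\ref{lem:below}, $\sigma_1(0)$ is not a radial eigenvalue. The lowest
eigenvalue of degree $n\ge1$ increases with $n$, because the angular term
$n(n+c)/r^2$ in its Rayleigh quotient does. Hence $\sigma_1(0)$ has the $d$
odd eigenfunctions $g_1(r)x_i/r$, and Theorem~\ref{thm:main}(iii) applies.

(ii) By Theorem~\ref{thm:sub}, the maximum of $\Sigma_k$ on a ball
$\{|h|\le\varepsilon\}$ is attained only on its boundary. As $\Sigma_k$ is
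radial, it is strictly increasing in $|h|$.
\end{proof}

\subsection{An eigenvalue that increases}
The examples come from the radial mode.

\begin{lemma}\label{lem:increase}
Suppose that $\Lambda$ is a simple eigenvalue, $\Lambda\ge1$, and
$\Lambda\rho\delta<d-1$. Let $\sigma(\varepsilon)$ be the eigenvalue at
$h=\varepsilon e$ that continues $\Lambda$. Then $\sigma'(0)=0$ and
$\sigma''(0)>0$.
\end{lemma}
\begin{proof}
The function $\sigma$ is smooth and even near $0$. Let $u_\varepsilon$ be
the normalized eigenfunction. Relative to the hole, the outer sphere moves
with velocity $-e$. Hadamard's formula, with $\nabla_S$ the tangential
gradient, gives
\begin{align*}
 \sigma'(\varepsilon)
 &=-\int_Sx_e\Bigl(|\nabla u_\varepsilon|^2
 -\sigma\bigl[\partial_r(u_\varepsilon^2)+(d-1)u_\varepsilon^2\bigr]\Bigr)\\
 &=-\int_Sx_e\Bigl(|\nabla_Su_\varepsilon|^2
 -\sigma(\sigma+d-1)u_\varepsilon^2\Bigr).
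\end{align*}
Write $u_0'(r)=Cr^{1-d}$, so that $\Lambda u_0(1)=C\ne0$, and let
$\dot u=\partial_\varepsilon u_\varepsilon|_{\varepsilon=0}$. A second
differentiation yields
\begin{equation}\label{eq:hadamard}
 \sigma''(0)=2(\Lambda+d-1)\,C\int_Sx_e\dot u .
\end{equation}
The function $\dot u$ is harmonic and satisfies
$\partial_r\dot u=\Lambda\dot u$ on $S$. Differentiating the condition on
the moving inner sphere gives, at $r=\delta$,
\[
 \partial_r\dot u+\Lambda\rho\dot u
 =-(u_0''+\Lambda\rho u_0')\frac{x_e}{r}
 =C\delta^{-d}(d-1-\Lambda\rho\delta)\frac{x_e}{r}.
\]
Our hypotheses imply $P_1(\Lambda)>0$. Since $\Lambda$ is simple, it follows
that, up to a multiple of $u_0$,
\[
 \dot u=\frac{C(d-1-\Lambda\rho\delta)}{P_1(\Lambda)}\,g_1(r)\frac{x_e}{r},
\]
with $s=\Lambda$ in $g_1$. As $g_1(1)=d$, \eqref{eq:hadamard} becomes
\[
 \sigma''(0)=\frac{2|S|C^2(\Lambda+d-1)(d-1-\Lambda\rho\delta)}{P_1(\Lambda)}>0 .
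 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
As $\delta\to0$, we have $L\to\infty$ and $\delta^{-c}/L\to c$.

(a) For $\rho=1$, \eqref{eq:radial} gives $\Lambda\to\infty$ and
$\Lambda\delta\to c$. By continuity, there are arbitrarily small $\delta$
for which $\Lambda$ is a half-integer and $\Lambda\delta\le c+\frac12$. For
such $\delta$, the first term of $P_n(\Lambda)$ is $O(\delta)$, uniformly in
$n\ge1$, while the second has absolute value at least $\frac14$. So
$\Lambda$ is simple when $\delta$ is small, and Lemma~\ref{lem:increase}
applies.

Now let $d=2$ and $\delta=1/4$. Then $\Lambda=5/\log4\in(3.6,3.7)$ and
$\Lambda\delta<1$. The quadratic $P_n$ is negative at $0$ and for large $s$,
and it is positive on $[n,4n]$. Hence it has one root in $(0,n)$ and one
above $4n$. For $n\ge4$ and $0\le s\le3.7$,
\[
 P_n(s)\le16^{-n}(n+4)(n+1)-0.9<0 .
\]
The eigenvalues in $(0,3.7]$ are thus $\Lambda$ and three double eigenvalues
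below $3$. So $\Lambda=\sigma_7(0)$ is simple, and
Lemma~\ref{lem:increase} applies again.

(b) For small $\delta$, choose $\rho=\delta^{1-d}/(L-1)>1$. Then $\Lambda=1$
and $\rho\delta\to c$, so we may assume $\rho\delta\le c+\frac12$. For
$n\ge2$ and $0\le s\le1$ we have $P_n(s)\le O(\delta^4)-\frac32<0$. On
$[0,1]$ the polynomial $P_1$ increases from a negative value to a positive
one, and its root is $1-O(\delta^d)$. Consequently
\[
 \sigma_1(0)=\dots=\sigma_d(0)=1-O(\delta^d)<\sigma_{d+1}(0)=1,
\]
and the eigenvalue $1$ is simple. Lemma~\ref{lem:increase} gives
\eqref{eq:sharp} if first $\delta$, and then
$\varepsilon_1<\varepsilon_2$, are taken small.

Finally let $d=2$, and fix these values of
$\delta,\rho,\varepsilon_1,\varepsilon_2$. We replace the density by an
oscillating boundary, a device used in \cite{BN}. Choose $m>0$ so that the
mean of $(\delta^2+m^2\sin^2\vartheta)^{1/2}$ over a period is $\rho\delta$.
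For large even $N$, take the hole
\[
 K_N=\{r\le\delta+mN^{-1}\cos N\vartheta\}
\]
with density one. It is centrally symmetric and star-shaped. Let $\chi$ be
a smooth compactly supported function with $\chi(0)=1$ and
$m|\chi'|\le\frac12$. In polar coordinates about the center of the hole,
the maps
\[
 (r,\vartheta)\mapsto
 \bigl(r+mN^{-1}\chi(N(r-\delta))\cos N\vartheta,\ \vartheta\bigr)
\]
take the shell onto $B\setminus(K_N+h)$. They are uniformly bi-Lipschitz
and equal the identity outside a layer of width $O(1/N)$. After pulling
back, the inner boundary densities are uniformly bounded and converge
weakly-$*$ to $\rho$.

Each eigenvalue now converges, for fixed $h$, to the corresponding
eigenvalue of the weighted shell. The upper bound follows by using the
eigenfunctions of that shell as trial functions. For the lower bound, take
weak $H^1$ limits of the pulled-back orthonormal eigenfunctions. Their
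traces converge in $L^2$, so the limits are orthonormal in $L^2(\mu_h)$.
The energy of any linear combination is lower semicontinuous, since the
forms agree on each compact subset of the shell for large $N$. The min--max
principle gives the lower bound. Using the convergence at
$h=0,\varepsilon_1e,\varepsilon_2e$, we obtain \eqref{eq:sharp} for $K_N$
when $N$ is large.
\end{proof}

\section{Concluding remarks}
The monotonicity of $\sigma_1$ on eccentric shells has two separate
explanations. Convexity of $1/\sigma_1$ uses the roundness of the outer
boundary and allows any hole. Subharmonicity holds for all shapes and for
all the sums $\Sigma_k$.

Theorem~\ref{thm:sharp}(b) uses a density or a nonspherical hole. For the
classical shell with $\rho=1$, we have not determined exactly which
eigenvalues decrease for every $\delta$. In the plane, $\sigma_1$ and
$\sigma_2$ do and $\sigma_7$ does not, while $\sigma_3,\dots,\sigma_6$
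remain open. We also do not know whether $\sigma_1$ itself is concave, or
log-concave, in the position of the hole. The simplicity statement of
\cite{DZ} is neither used nor extended here.

\end{document}
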